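\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\spo}{\mathfrak{spo}}
\newcommand{\zz}{\mathfrak z}
\newcommand{\D}{\mathcal D}
\newcommand{\Cy}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\UU}{\mathcal U}
\newcommand{\Gau}{\mathscr Z}
\newcommand{\vac}{|0\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\trp}{{}^t\!}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
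\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\artanh}{artanh}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{General Linear and Orthosymplectic Dualities\\ in Quantum Gaudin Models with Irregular Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the quantum $(\gl_M,\gl_N)$-duality of Vicedo and Young to Howe dual pairs of general linear and of orthosymplectic type. First, we prove that Gaudin models with irregular singularities for any two general linear Lie superalgebras have the same integrals of motion in their oscillator realisation. Second, we prove that the quantum $\ZZ_2$-cyclotomic Gaudin model for $\gl_{M|2m}$ is dual to the quantum Gaudin model for $\mathfrak{osp}_{N|2n}$. This includes the duality between the cyclotomic $\gl_M$ model and the $\spl_{2n}$ model, which Vicedo and Young obtained at the classical level, and it allows irregular singularities on both sides. In each case the two quantum spectral curves, suitably normalised, are shown to equal the Weyl quantisation of the classical one. We also obtain a determinant formula for the cyclotomic Gaudin algebra of $\gl_M$.
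\end{abstract}

\noindent\emph{Key words:} Gaudin models; Howe duality; irregular singularities; Weyl quantisation

\noindent\emph{Mathematics Subject Classification:} 17B80; 17B67; 81R12

\section{Introduction}

Let $z_1,\dots,z_N\in\CC$ be distinct and let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_M)$ have distinct entries. The $\gl_M$-Gaudin model with these data has the commuting Hamiltonians
\[
\mathcal H_i=\sum_{j\ne i}\sum_{a,b=1}^M\frac{E_{ab}^{(i)}E_{ba}^{(j)}}{z_i-z_j}+\sum_{a=1}^M\lambda_aE_{aa}^{(i)}\in \mathrm U(\gl_M)^{\otimes N}.
\]
Together with the higher Hamiltonians \cite{FFR,Tal} they generate the Gaudin algebra. Exchanging the $z_i$ with the $\lambda_a$ gives a $\gl_N$-Gaudin model. Both models act on polynomials in $MN$ variables, and the two Gaudin algebras have the same image there. This duality was found classically in \cite{AHH,Har}, for quadratic Hamiltonians in \cite{TL}, and for the whole algebras in \cite{MTV}.

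Vicedo and Young \cite[Theorem 4.8]{VY} extended it to models with irregular singularities, where the Jordan blocks of $\Lambda$ become higher order poles of the dual model. Versions for fermions and for the pair $(\gl_k,\gl_{m|n})$ followed in \cite{TU,HM}. The most general result of this kind that we know is due to Cheong and Lam \cite{CL}. It treats $(\gl_k,\gl_{m|n})$ with irregular singularities. These works leave out two natural classes of dual pairs:
\begin{enumerate}[(a)]\itemsep=0pt
\item\label{super} the pairs $(\gl_{k|l},\gl_{m|n})$, for which a duality was anticipated in \cite{HM};
\item\label{osp} the pairs of orthogonal and symplectic type, where one model is cyclotomic in the sense of \cite{VY1,VY2}.
\end{enumerate}
In case (\ref{osp}), a classical duality between the cyclotomic $\gl_M$ model and the $\spl_{2n}$ model is given in \cite[Theorem 5.2]{VY}. Its quantisation was left open there, because the relevant matrix is not a Manin matrix and the cyclotomic Hamiltonians are not given by a column determinant \cite[Remark 5.3]{VY}. For the fermionic pair $(O_M,\so_{2n})$, the Knizhnik--Zamolodchikov and dynamical operators have been matched in \cite{BK}; see also \cite{BM}. We know of no earlier duality for the higher Gaudin Hamiltonians in case (\ref{osp}).

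In this paper we prove the quantum duality in both cases. Let $V$ and $W$ be superspaces with even endomorphisms $\Lambda$ and $Z$, of arbitrary Jordan type. Let $X\colon W\to V$ and $Y\colon V\to W$ be matrices of canonical variables, and put
\begin{equation}\label{Gamma}
\Gamma(z,\lambda):=\Ber\begin{pmatrix}\lambda-\Lambda&X\\ Y&z-Z\end{pmatrix},\qquad P(z):=\Ber(z-Z),\qquad Q(\lambda):=\Ber(\lambda-\Lambda).
\end{equation}
The Hamiltonians of the two models are the coefficients of pseudodifferential operators $D$ in $z$ and $\tilde D$ in $\lambda$. We identify $\lambda=\del_z$ and $z=-\del_\lambda$, represent operators by their Weyl symbols, and write $\star$ for the operator product. In case (\ref{super}), Theorem \ref{thm:gl} states that
\[
P^{1/2}\star D\star P^{1/2}=\Gamma=Q^{1/2}\star\tilde D\star Q^{1/2}.
\]
For purely even $V$ and $W$, the equality of the outer members is \cite[Theorem 4.8]{VY}. In case (\ref{osp}), $V$ has a symmetric form, $W$ has a skew form, $\Lambda^*=\Lambda$, $Z^*=-Z$ and $Y=X^*$. Our main result, Theorem \ref{thm:osp}, states that
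\[
(zP)^{1/2}\star D\star(zP)^{1/2}=z\,\Gamma=Q^{1/2}\star\tilde D\star Q^{1/2}.
\]
In both cases the two Gaudin algebras therefore coincide, and they are generated by the Weyl-ordered classical Hamiltonians.

The proof replaces Manin matrices by a Gaussian average. We write the generating series of the Segal--Sugawara vectors as the average of the exponential of a single current, of rank one or two. In the oscillator realisation this is the exponential of a quadratic Hamiltonian. Its Weyl symbol is given by a Cayley transform, and the Cayley transform turns out to be the classical Lax matrix. The extra factor $z$ in case (\ref{osp}) has a different origin on the two sides. On the cyclotomic side it comes from the central extension at the critical level. On the orthosymplectic side it comes from averaging over $W\oplus\CC$ instead of $W$.

Several ingredients are borrowed. The Segal--Sugawara vectors are those of \cite{CM,MR,Mo,Y,Mo2,MN}, and the symbol of a quadratic exponential is Mehler's formula \cite{Hor}. Auxiliary Grassmann variables are an established tool for Capelli identities \cite{IU,CS}. In type A, the quantum spectral curve was identified with a normally ordered classical determinant in \cite{MTV}. Capelli identities for Casimir elements of orthogonal and symplectic Lie algebras appear in \cite{MNaz}.

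Section \ref{sec:gaudin} defines the Gaudin algebras and gives the Gaussian formula for their generators. Section \ref{sec:classical} recalls the oscillator realisation and the classical duality. Cases (\ref{super}) and (\ref{osp}) are proved in Sections \ref{sec:quantum} and \ref{sec:cyclo}. For superalgebras we define the Gaudin algebra by the known Segal--Sugawara vectors, as in \cite{MR,CL,MNR}, and we make no claim that these generate the whole centre at the critical level. For Lie algebras we obtain the image of the whole centre, with one proviso: for $\so_{2n}$ we assume that $Z$ is invertible. This proviso cannot simply be dropped; see Proposition \ref{prop:full} and Remark \ref{rem:pf}.

\section{Gaudin models with irregular singularities}\label{sec:gaudin}

\subsection{Conventions}

The superspaces $U$, $V$, $W$ and $\E$ below are finite-dimensional over $\CC$. We follow the \emph{even rules} \cite[\S1.7]{DM}: scalars are extended to an auxiliary supercommutative algebra, and all vectors and matrices in a formula are even. Multilinear identities can be tested on such elements, and no signs appear. The \emph{generic point} of $U$ is the even vector whose coordinates are the generators of the polynomial superalgebra $\CC[U]$.

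A \emph{form} is an even non-degenerate bilinear form, and $a^*$ is the adjoint of $a$. The words symmetric and skew are meant in the super sense. We identify $\End U$ with $\End\Pi U$, where $\Pi$ reverses parity. Then $\str_{\Pi U}=-\str_U$. A symmetric form on $U$ gives a skew form on $\Pi U$ with the same adjoints, and conversely.

The \emph{coefficients} of a vector-valued rational function are those of its expansion at infinity. They span the same space as the coefficients of its partial fraction decomposition.

\subsection{Takiff algebras and Gaudin Hamiltonians}\label{sec:Phi}

Let $\g$ be a finite-dimensional Lie superalgebra and let $\D=\sum_i\tau_i\cdot z_i+2\cdot\infty$ be an effective divisor. Consider the $\g$-valued rational functions of $u$ which are regular at the $z_i$ and vanish at infinity. Their quotient by the functions vanishing on $\D$ is the sum of Takiff algebras
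\[
\g^\D=u^{-1}\g[u^{-1}]/u^{-2}\ \oplus\ \bigoplus_i\g[u]/(u-z_i)^{\tau_i}.
\]
Fix a homomorphism $\pi$ from $\g^\D$ to an associative superalgebra $\UU$.

Let $\kappa$ be $-\frac12$ times the Killing form. The affine algebra at the critical level is the central extension of $\g((\eps))$ by the cocycle $\res\kappa(f',g)\,d\eps$. Let $\VV$ be its vacuum module, on which the central element acts as $1$. The translation operator $T$ is defined by $T\vac=0$ and $[T,f]=-\del_\eps f$. The even vectors of $\VV$ killed by $\g[[\eps]]$ are the \emph{Segal--Sugawara vectors}. Each such vector $S$ defines an endomorphism $\hat S$ of the module $\VV$ with $\hat S\vac=S$. With the product $SS'=\hat SS'$ they form a commutative algebra $\zz(\g)$, on which $T$ is a derivation.

Extend scalars to $\CC(z)$ and put $\eps=u-z$. Let $\g_z$ be the span of the functions $a(u-z)^{-r}$ with $a\in\g$ and $r\ge1$. Then $\VV\otimes\CC(z)$ is the free $\mathrm U(\g_z)$-module on $\vac$. So there is a unique $\CC(z)$-linear map $\Phi\colon\VV\otimes\CC(z)\to\UU\otimes\CC(z)$ with
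\begin{equation}\label{Phi}
\Phi(\vac)=1,\qquad \Phi(fv)=-\Phi(v)\,\pi(f),\qquad f\in\g_z.
\end{equation}
This is the coinvariant construction of \cite{FFR,FFT}. We recall the proof of its basic property, since we shall need it in the cyclotomic case as well.

\begin{Lemma}\label{lem:Phi}
For $v\in\VV$ and $S,S'\in\zz(\g)$ we have $\Phi(Tv)=\del_z\Phi(v)$ and $\Phi(SS')=\Phi(S)\Phi(S')$. The coefficients of $\Phi(S)$ commute with those of $\Phi(S')$.
\end{Lemma}

\begin{proof}
The operator $\nabla=\del_z+T$ kills $\vac$. For $f\in\g_z$ the commutator $[\nabla,f]$ is the derivative $\del_zf$ at fixed $u$, which lies in $\g_z$. Since $\pi(\del_zf)=\del_z\pi(f)$, induction using \eqref{Phi} gives $\Phi\nabla=\del_z\Phi$. This proves the first formula.

The maps $v\mapsto\Phi(\hat Sv)$ and $v\mapsto\Phi(S)\Phi(v)$ agree on $\vac$ and obey the recursion in \eqref{Phi}, so they are equal. This proves the second formula.

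It follows that $\Phi(S)$ commutes with all derivatives of $\Phi(S')$. The rational function $[\Phi(S)(z),\Phi(S')(w)]$ thus has zero Taylor series at $w=z$, and so it vanishes.
\end{proof}

\subsection{Gaussian averages}

Let $U$ be a superspace and $d=\sdim U$. Let $\psi$ and $\bar\psi$ be the generic points of $\Pi U$ and of its dual. Put $A:=\psi\bar\psi\in\End U$ and $t:=\bar\psi\psi$, so that
\begin{equation}\label{rankone}
A^2=tA,\qquad\str_UA=-t.
\end{equation}
The Gaussian average is the linear functional on polynomials in $\psi,\bar\psi$ defined by $\langle e^{\bar\psi v+\bar v\psi}\rangle=e^{\bar vv}$. Wick's theorem and integration by parts read
\begin{equation}\label{wick}
\langle A^{\otimes k}\rangle=k!\,\Alt_k,\qquad\langle(\bar\psi v)G\rangle=\langle\del_vG+G\operatorname{div}v\rangle.
\end{equation}
Here $\Alt_k$ is the antisymmetrising projector on $U^{\otimes k}$. The vector $v\in\Pi U$ may depend polynomially on $\psi,\bar\psi$, the operator $\del_v$ is the derivative in $\psi$ along $v$, and $\operatorname{div}v=\str_{\Pi U}(\del v/\del\psi)$.

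We say that $G$ has \emph{degree} $k$ if it is homogeneous of degree $k$ in each of $\psi$ and $\bar\psi$. For such $G$, the choice $v=\psi$ gives
\begin{equation}\label{euler}
\langle tG\rangle=(k-d)\langle G\rangle.
\end{equation}
All functions of $\psi,\bar\psi$ below are expanded as formal series $G=\sum_{k\ge0}G_k$ by degree. Given a variable $x$, put $\langle G\rangle_x:=\sum_k\langle G_k\rangle x^{d-k}$. Then
\begin{equation}\label{avg}
\langle tG\rangle_x=-\del_x\langle G\rangle_x,\qquad\big\langle e^{-\str AL}\big\rangle_x=\Ber(x-L)
\end{equation}
for any matrix $L$ with supercommuting entries. The first formula is \eqref{euler}. The second follows from \eqref{wick} and the expansion $\Ber(1-L)=\sum_k(-1)^k\str(\Alt_kL^{\otimes k})$.

\subsection{The Gaudin algebra of $\gl(U)$}

Let $\g=\gl(U)$, so that $\kappa(a,b)=\str a\,\str b-d\str ab$. Define $\mathsf E\in\End U\otimes\g$ by $\str(a\mathsf E)=a$ for all $a\in\End U$. By \cite{CM,MR} the vectors
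\[
S_k:=\str\Alt_k\,(T+\mathsf E_1\eps^{-1})\cdots(T+\mathsf E_k\eps^{-1})\vac,\qquad k\ge0,
\]
belong to $\zz(\g)$. (These references use the transpose of $\mathsf E$, which gives the same vectors.) If $U$ is purely even or purely odd, the $T^rS_k$ generate $\zz(\g)$; see \cite[Chapter 7]{Mo}.

\begin{Definition}\label{def:gaudin}
The \emph{Gaudin algebra} $\Gau(\pi)$ is the unital subalgebra of $\UU$ generated by the coefficients of all the $\Phi(S_k)$.
\end{Definition}

It is commutative by Lemma \ref{lem:Phi}. To obtain more convenient generators, introduce the series in $t^2$
\[
\ell_t(\eps):=\int_{-1/2}^{1/2}\frac{ds}{\eps-st}=\frac1t\log\frac{\eps+t/2}{\eps-t/2}=\sum_{j\ge0}\frac{t^{2j}}{4^j(2j+1)}\,\eps^{-2j-1},
\]
and define $\Sigma_k\in\VV$ by
\begin{equation}\label{Sigma}
\sum_{k\ge0}(\pm1)^k\,\Sigma_k\,x^{d-k}=\big\langle e^{\pm A\ell_t(\eps)}\big\rangle_x\vac.
\end{equation}
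The two signs define the same vectors because $\ell_t$ is even in $t$.

\begin{Lemma}\label{lem:Sigma}
We have $\sum_kS_kx^{d-k}=e^{T\del_x/2}\sum_k\Sigma_kx^{d-k}$. Hence $\Sigma_k\in\zz(\g)$, and the coefficients of the $\Phi(\Sigma_k)$ generate $\Gau(\pi)$.
\end{Lemma}

\begin{proof}
Suppose that $\delta$ and $J$ have positive degree and that the elements $(\operatorname{ad}\delta)^nJ$, $n\ge0$, commute. The function $F(s)=e^{s(\delta+J)}e^{-s\delta}$ satisfies $F'=F\cdot e^{s\operatorname{ad}\delta}J$. Solving this equation gives
\begin{equation}\label{duhamel}
e^{\delta+J}=e^{\delta/2}\exp\bigg(\int_{-1/2}^{1/2}e^{s\operatorname{ad}\delta}J\,ds\bigg)e^{\delta/2}.
\end{equation}
By \eqref{rankone} and \eqref{wick}, $S_k=\frac1{k!}\langle(-tT+A\eps^{-1})^k\rangle\vac$. Taking $\delta=-tT$ and $J=A\eps^{-1}$ in \eqref{duhamel}, we get
\[
\sum_kS_kx^{d-k}=\big\langle e^{-tT/2}e^{A\ell_t(\eps)}\big\rangle_x\vac.
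\]
The stated formula follows from \eqref{avg}. It shows that the $S_k$ and the $\Sigma_k$ span the same $\CC[T]$-module. The remaining claims follow from Lemma \ref{lem:Phi}.
\end{proof}

\section{Classical $(\gl(V),\gl(W))$-duality}\label{sec:classical}

\subsection{Oscillator realisation}\label{sec:osc}

Let $\E$ be a superspace with a skew form $\omega$, and let $\xi$ be its generic point. Symmetric ordering identifies the Weyl--Clifford algebra of $\E$ with $\UU:=(\CC[\E],\star)$, where the Moyal product $\star$ is determined by
\begin{equation}\label{star}
\omega(e,\xi)\star F=\omega(e,\xi)F-\tfrac12\del_eF,\qquad e\in\E.
\end{equation}
Even directions of $\E$ give bosons and odd directions give fermions. In this algebra, products written without $\star$ are the supercommutative ones.

Let $\spo(\E)=\{K\in\End\E:K^*=-K\}$. The standard map
\[
H\colon\spo(\E)\to\UU,\qquad H(K):=\tfrac12\omega(K\xi,\xi),
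\]
is a homomorphism of Lie superalgebras, for the $\star$-commutator as well as for the Poisson bracket.

Now let $V$, $W$ be superspaces and take
\[
\E=\Hom(W,V)\oplus\Hom(V,W),\qquad\omega\big((X,Y),(X',Y')\big)=\str_V(XY'-X'Y).
\]
We write $\xi=(X,Y)$. For $a\in\End V$ and $b\in\End W$, the operator $K(a,b)\colon(X,Y)\mapsto(aXb,-bYa)$ lies in $\spo(\E)$, and
\begin{equation}\label{HK}
H(K(a,b))=\str_V(aXbY)=\str_W(bYaX).
\end{equation}

Fix even complex matrices $\Lambda\in\End V$ and $Z\in\End W$. Let $\D$ be the divisor of zeros of the minimal polynomial of $Z$, plus $2\cdot\infty$. Define $\tilde\D$ from $\Lambda$ in the same way. For a rational function $\phi$ vanishing at infinity, put $\phi_\infty=\lim_{u\to\infty}u\phi(u)$.

\begin{Lemma}\label{lem:pi}
The formulas
\[
\pi(a\phi)=\str_Va\big(X\phi(Z)Y-\phi_\infty\Lambda\big),\qquad
\tilde\pi(b\phi)=-\str_Wb\big(Y\phi(\Lambda)X-\phi_\infty Z\big)
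\]
define homomorphisms $\pi\colon\gl(V)^\D\to\UU$ and $\tilde\pi\colon\gl(W)^{\tilde\D}\to\UU$.
\end{Lemma}

\begin{proof}
The maps $a\phi\mapsto K(a,\phi(Z))$ and $b\phi\mapsto-K(\phi(\Lambda),b)$ are homomorphisms to $\spo(\E)$. They kill the functions vanishing on $\D$ and $\tilde\D$, respectively. Composing them with $H$ gives the quadratic terms. The scalar terms vanish on all functions with a double zero at infinity, and in particular on brackets.
\end{proof}

\subsection{Lax matrices}

The Lax matrices of the two models are
\begin{equation}\label{Lax}
L(z):=\Lambda+XRY,\qquad\tilde L(\lambda):=Z+Y\tilde RX,\qquad R:=(z-Z)^{-1},\quad\tilde R:=(\lambda-\Lambda)^{-1}.
\end{equation}
They satisfy $\pi(a/(u-z))=-\str aL(z)$ and $\tilde\pi(b/(u-\lambda))=\str b\tilde L(\lambda)$. Taking the two Schur complements in \eqref{Gamma} gives the classical duality, as in \cite{AHH,VY}:
\begin{equation}\label{classical}
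P(z)\Ber\big(\lambda-L(z)\big)=\Gamma(z,\lambda)=Q(\lambda)\Ber\big(z-\tilde L(\lambda)\big).
\end{equation}
All three members are expanded in $z^{-1}$ and $\lambda^{-1}$, with coefficients in $\CC[\E]$.

\section{Quantum $(\gl(V),\gl(W))$-duality}\label{sec:quantum}

\subsection{Weyl symbols}

Consider the series $\sum u_{ij}z^i\lambda^j$ with $u_{ij}\in\UU$, where $i,j\in\frac12\ZZ$ are bounded above. They form an associative algebra under
\[
F\star G=F\exp\Big(\tfrac12\big(\overleftarrow{\del_\lambda}\,\overrightarrow{\del_z}-\overleftarrow{\del_z}\,\overrightarrow{\del_\lambda}\big)\Big)G,
\]
with coefficients multiplied in $\UU$. Each coefficient of $F\star G$ is a finite sum. Since $\lambda\star z-z\star\lambda=1$, such a series is the Weyl symbol of a pseudodifferential operator in $z$, with $\lambda=\del_z$. It is also the Weyl symbol of the Fourier--Laplace transform of that operator, with $z=-\del_\lambda$.

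For a ratio $P$ of monic polynomials, let $P^{1/2}$ be the monic square root of its expansion at infinity, and put
\[
\theta_P(z,t):=\frac{P(z)}{P(z+t/2)^{1/2}\,P(z-t/2)^{1/2}}\in1+t^2\,\CC(z)[[t^2]].
\]
For a scalar series $f(z)$ we have $f\star F\star f=f(z-\frac12\del_\lambda)f(z+\frac12\del_\lambda)F$. So if $G$ is independent of $\lambda$, then \eqref{avg} gives
\begin{equation}\label{sandwich}
P^{1/2}\star\big\langle\theta_P(z,t)\,G\big\rangle_\lambda\star P^{1/2}=P(z)\,\langle G\rangle_\lambda.
\end{equation}
The same formula holds with $z$ and $\lambda$ exchanged.

We also need a formal version of Mehler's formula, cf.\ \cite{Hor}. We include a proof that covers the super case.

\begin{Lemma}\label{lem:mehler}
Let $C\in\spo(\E)$ have entries of positive degree in $\psi,\bar\psi$. Then
\[
\exp_\star H\big(2\artanh(C/2)\big)=\Ber_\E\big(1-C^2/4\big)^{1/4}\,e^{H(C)}.
\]
\end{Lemma}

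\begin{proof}
We first show that for every $K\in\spo(\E)$,
\begin{equation}\label{HKstar}
H(K)\star e^{H(C)}=\Big(H\big((1-C/2)K(1+C/2)\big)-\tfrac18\str KC\Big)e^{H(C)}.
\end{equation}
Both sides are linear in $K\in\spo(\E)\cong S^2\E$. By polarisation we may take $K=e\,\omega(e,\cdot)$, so that $H(K)=\frac12\omega(e,\xi)\star\omega(e,\xi)$. Put $e'=(1-C/2)e$. Since $\del_eH(C)=\omega(Ce,\xi)$, two applications of \eqref{star} give
\[
H(K)\star e^{H(C)}=\Big(\tfrac12\omega(e',\xi)^2-\tfrac14\omega(e',e)\Big)e^{H(C)}.
\]
Now $e'\omega(e',\cdot)=(1-C/2)K(1+C/2)$ and $\omega(e',e)=\frac12\omega(e,Ce)=\frac12\str KC$. This proves \eqref{HKstar}.

Take $K=2\artanh(C/2)$, and put
\[
C_s=2\tanh(sK/2),\qquad F_s=\Ber\big(\cosh(sK/2)\big)^{-1/2}e^{H(C_s)}.
\]
We have $\del_sC_s=K(1-C_s^2/4)$, and the prefactor in $F_s$ has logarithmic derivative $-\frac18\str KC_s$. By \eqref{HKstar}, $\del_sF_s=H(K)\star F_s$. As $F_0=1$, we get $F_1=\exp_\star H(K)$. Finally $\cosh^{-2}(K/2)=1-C^2/4$.
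\end{proof}

\subsection{Quantum spectral curves}

Let $\Phi$ and $\tilde\Phi$ be the maps \eqref{Phi} for the homomorphisms of Lemma \ref{lem:pi}, with spectral parameters $z$ and $\lambda$. Let $\Sigma_k$ and $\tilde\Sigma_k$ be the vectors \eqref{Sigma} for $U=V$ and $U=W$. Put $d=\sdim V$, $\tilde d=\sdim W$ and
\begin{equation}\label{DD}
D:=\sum_{k\ge0}(-1)^k\,\Phi(\Sigma_k)(z)\,\lambda^{d-k},\qquad\tilde D:=\sum_{k\ge0}\tilde\Phi(\tilde\Sigma_k)(\lambda)\,z^{\tilde d-k}.
\end{equation}
By Lemma \ref{lem:Sigma}, the coefficients of $D$ generate $\Gau(\pi)$ and those of $\tilde D$ generate $\Gau(\tilde\pi)$.

\begin{Theorem}\label{thm:gl}
For all superspaces $V$, $W$ and all even $\Lambda$, $Z$ we have
\[
P^{1/2}\star D\star P^{1/2}=\Gamma=Q^{1/2}\star\tilde D\star Q^{1/2}.
\]
Consequently $\Gau(\pi)=\Gau(\tilde\pi)$, and this commutative subalgebra of $\UU$ is generated by the coefficients of $\Gamma$.
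\end{Theorem}

\begin{proof}
Take $U=V$. By \eqref{Phi} and \eqref{Sigma},
\[
D=\big\langle\exp_\star\pi\big(A\ell_t(u-z)\big)\big\rangle_\lambda,\qquad
\pi\big(A\ell_t(u-z)\big)=H\big(K(A,\ell_t(Z-z))\big)-\str A\Lambda.
\]
Put $C=-K(A,R)$. The map $X\mapsto aXb$ has supertrace $\str a\,\str b$. So \eqref{rankone} gives, for $j\ge1$,
\begin{equation}\label{powers}
C^{2j+1}=-t^{2j}K\big(A,R^{2j+1}\big),\qquad\str_\E C^{2j}=-2t^{2j}\str_WR^{2j}.
\end{equation}
Summing the series for $\artanh$ and for $\log\Ber=\str\log$, we find
\begin{equation}\label{cayley}
\begin{gathered}
2\artanh(C/2)=K\big(A,\ell_t(Z-z)\big),\\
\Ber_\E\big(1-C^2/4\big)^{1/4}=\Ber_W\big(1-t^2R^2/4\big)^{-1/2}=\theta_P(z,t).
\end{gathered}
\end{equation}
Moreover $H(C)-\str A\Lambda=-\str AL(z)$ by \eqref{HK}. Lemma \ref{lem:mehler} therefore gives
\begin{equation}\label{key}
\exp_\star\pi\big(A\ell_t(u-z)\big)=\theta_P(z,t)\,e^{-\str AL(z)}.
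\end{equation}
By \eqref{sandwich}, \eqref{avg} and \eqref{classical}, we conclude that $P^{1/2}\star D\star P^{1/2}=P\Ber(\lambda-L)=\Gamma$.

Now take $U=W$. Then
\[
\tilde D=\Big\langle\exp_\star\Big(H\big(K(\ell_t(\Lambda-\lambda),A)\big)-\str AZ\Big)\Big\rangle_z.
\]
The same computation with $C=-K(\tilde R,A)$ turns the exponential into $\theta_Q(\lambda,t)\,e^{-\str A\tilde L(\lambda)}$. Hence $Q^{1/2}\star\tilde D\star Q^{1/2}=Q\Ber(z-\tilde L)=\Gamma$.

The series $P^{\pm1/2}$ and $Q^{\pm1/2}$ have scalar coefficients. So the coefficients of $D$, of $\Gamma$ and of $\tilde D$ span the same subspace of $\UU$, which gives the last statement.
\end{proof}

\begin{Remark}\label{rem:det}
Let $V=\CC^M$ be purely even, and consider the symmetrised determinant
\[
\Det(\lambda-L):=\tr\Alt_M\,(\lambda-L_1)\star\cdots\star(\lambda-L_M).
\]
By \eqref{wick} it is the average of the degree $M$ part of $\exp_\star(-t\lambda-\tr AL(z))$. By \eqref{duhamel} this exponential equals $e^{-t\lambda/2}\star F\star e^{-t\lambda/2}=e^{-t\lambda}F$, where $F=\exp_\star\pi(A\ell_t(u-z))$. We have $F_k=0$ for $k>M$, and $\langle(-t)^{M-k}F_k\rangle=(M-k)!\,\langle F_k\rangle$ by \eqref{euler}. Hence
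\begin{equation}\label{Det}
\Det(\lambda-L)=\langle F\rangle_\lambda.
\end{equation}
As $\del_z-\trp L$ is a Manin matrix \cite{CF}, it follows that $D=\cdet(\del_z-\trp L)$.

Suppose that $W$ is purely even too, so that likewise $\tilde D=\cdet(z-\trp\tilde L)$. Put $X_{ai}=\del^a_i$ and $Y_{ia}=x^a_i$, and take $\Lambda$ and $\trp Z$ in lower Jordan form. The Lax matrices of \cite[Lemma 4.7]{VY} are then $L-P'/2P$ and $\trp\tilde L+Q'/2Q$, where the scalar terms come from reordering. Since
\[
\lambda+P'/2P=P^{-1/2}\star\lambda\star P^{1/2},\qquad z-Q'/2Q=Q^{-1/2}\star z\star Q^{1/2},
\]
the two sides of \cite[Theorem 4.8]{VY} are the outer members in Theorem \ref{thm:gl}. The dualities of \cite{TU,HM,CL} concern the case where one of $V$, $W$ is purely even.
\end{Remark}

\section{$\ZZ_2$-cyclotomic and orthosymplectic Gaudin models}\label{sec:cyclo}

From now on $V$ has a symmetric form and $W$ has a skew form. If $\dim V=M|2m$ and $\dim W=2n|N$, then $\gl(V)=\gl_{M|2m}$ and $\spo(W)\cong\mathfrak{osp}_{N|2n}$. In particular $\spo(W)$ is $\spl_{2n}$ for purely even $W$ and $\so_N$ for purely odd $W$.

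\subsection{The cyclotomic Gaudin algebra of $\gl(V)$}

Let $\g=\gl(V)$, with the involution $\sigma(a)=-a^*$. A $\g$-valued function is \emph{equivariant} if $f(-u)=\sigma f(u)$. Such functions are spanned by
\[
[a\phi]:=a\,\phi(u)-a^*\phi(-u).
\]
Let $\Cy$ be a divisor as in Section \ref{sec:Phi} which is invariant under $u\mapsto-u$. It may contain the origin. We write $\g^{\Cy,\sigma}\subset\g^\Cy$ for the subalgebra represented by equivariant functions, and fix a homomorphism $\pi$ from $\g^{\Cy,\sigma}$ to any associative superalgebra.

Replace $\g_z$ by the $\CC(z)$-span of the $[a(u-z)^{-r}]$, $r\ge1$. This is the Lie superalgebra of equivariant functions which vanish at infinity and have poles only at $\pm z$. Expansion in $\eps=u-z$ embeds it in the loop algebra as a complement to the Taylor series. The cocycle vanishes on it, because the residues of the invariant one-form $\kappa(df,g)$ at $z$ and $-z$ are equal and sum to zero.

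So $\VV\otimes\CC(z)$ is again the free $\mathrm U(\g_z)$-module on $\vac$, and \eqref{Phi} defines a map $\Phi$. This is the construction by cyclotomic coinvariants of \cite{VY1,VY2}. Lemmas \ref{lem:Phi} and \ref{lem:Sigma} hold with the same proofs. Definition \ref{def:gaudin} now gives the \emph{cyclotomic Gaudin algebra} $\Gau(\pi)$. It is commutative, and it is generated by the coefficients of the series $D$ in \eqref{DD}.

\begin{Proposition}\label{prop:anomaly}
For $U=V$ we have $AA^*=A^*A=0$, and
\[
D=\Big\langle\big(1-t^2/4z^2\big)^{-1/2}\exp\pi\big[A\ell_t(u-z)\big]\Big\rangle_\lambda,
\]
where the exponential is taken in the target algebra of $\pi$.
\end{Proposition}

\begin{proof}
The form on $\Pi V$ is skew. Write $\bar\psi=(\chi,\cdot)$. Then $A=\psi(\chi,\cdot)$ and $A^*=-\chi(\psi,\cdot)$. The first claim follows from $(\psi,\psi)=(\chi,\chi)=0$.

Put $\phi(u)=\ell_t(u-z)$ and split $f=[A\phi]$ as $f_-+f_+$, where $f_-=A\phi(u)$ and $f_+=-A^*\phi(-u)$. The function $f_+$ is regular at $u=z$, so $f_+\vac=0$. By the first claim, the bracket $[f_-,f_+]$ in the affine algebra is a scalar $c$, and $\kappa(A,-A^*)=-t^2$. Thus
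\[
c=-\res_{u=z}t\phi'(u)\,g(u)\,du,\qquad g(u):=t\phi(-u)=\log\frac{u+z-t/2}{u+z+t/2}.
\]
Here $t\phi'(u)=(u-z+t/2)^{-1}-(u-z-t/2)^{-1}$, expanded in $t$. By Taylor's formula,
\[
c=g(z+t/2)-g(z-t/2)=-\log\big(1-t^2/4z^2\big).
\]
Since $e^{-f}=e^{-c/2}e^{-f_-}e^{-f_+}$, we have $e^{-f_-}\vac=e^{c/2}e^{-f}\vac$. Now $\Phi(e^{-f}\vac)=e^{\pi(f)}$ by \eqref{Phi}, and the result follows from \eqref{Sigma}.
\end{proof}

\begin{Corollary}\label{cor:det}
Let $V$ be purely even, and define the cyclotomic Lax matrix by $\pi[a/(u-z)]=-\tr aL(z)$. Then, as Weyl symbols in $z$ and $\lambda$,
\[
z^{1/2}\star D\star z^{1/2}=z\Det\big(\lambda-L(z)\big).
\]
In particular, the coefficients of the symmetrised determinant generate the cyclotomic Gaudin algebra.
\end{Corollary}

\begin{proof}
The elements $[A(u-z)^{-r}]$ commute, since $AA^*=A^*A=0$. So the derivation of \eqref{Det} applies with $F=\exp\pi[A\ell_t(u-z)]$. The scalar factor in Proposition \ref{prop:anomaly} is $\theta_P$ for $P(z)=z$. Now apply \eqref{sandwich}.
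\end{proof}

\subsection{The Gaudin algebra of $\spo(W)$}

Let $\g=\spo(W)$, and from now on put $\tilde d=\sdim W+1$. Define $\mathsf F\in\End W\otimes\g$ by $\str(b\mathsf F)=b-b^*$ for all $b\in\End W$. For a partition $\mu$ of $k$ with $l$ parts, let $c_\mu$ be the number of permutations of cycle type $\mu$. The main theorem of \cite{MN}, also recalled in \cite[\S2.2]{MNR}, states that the vectors
\begin{equation}\label{MN}
\tilde S_k:=\sum_{\mu\vdash k,\ l\text{ even}}\frac{l!\,c_\mu}{k!}\,\prod_{i=l}^{k-1}(i-\tilde d)\;\str\Alt_l\,(\mathsf F_1\eps^{-\mu_1})\cdots(\mathsf F_l\eps^{-\mu_l})\vac
\end{equation}
belong to $\zz(\g)$. It is stated there for $\Pi W$, on which $\Alt_l$ becomes the symmetriser. For Lie algebras see \cite{Mo,Y,Mo2}. Given a homomorphism $\tilde\pi$ from $\g^{\tilde\D}$, we define $\Gau(\tilde\pi)$ as in Definition \ref{def:gaudin}, using these vectors.

Take $U=W\oplus\CC$, where the extra line is even, so that $\sdim U=\tilde d$. Let $A_W$ be the block of $A$ in $\End W$. Put
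\[
B:=A_W-A_W^*\in\g,\qquad\Delta:=-\tfrac12\str_WB^2,\qquad\sum_{k\ge0}\tilde\Sigma_k\,x^{\tilde d-k}:=\big\langle e^{B\ell_t(\eps)}\big\rangle_x\vac.
\]
Note that $t$ includes the contribution of the extra line. We define $\tilde D$ by \eqref{DD}, with these $\tilde\Sigma_k$ and $\tilde d$.

\begin{Lemma}\label{lem:B}
\leavevmode
\begin{enumerate}[$(i)$]\itemsep=0pt
\item The $\tilde\Sigma_k$ belong to $\zz(\g)$, and the coefficients of $\tilde D$ generate $\Gau(\tilde\pi)$.
\item $B^3=\Delta B$.
\item $\langle t^{2j}G\rangle=\langle\Delta^jG\rangle$ for every $j\ge0$ and every polynomial $G$ in the entries of $B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The form on $\Pi W$ is symmetric. Let $\eta$ be the component of $\psi$ in $\Pi W$, and let $(\chi,\cdot)$ be the restriction of $\bar\psi$ to $\Pi W$. Put $t_W=(\chi,\eta)$. Then
\[
B=\eta\,(\chi,\cdot)-\chi\,(\eta,\cdot).
\]

$(i)$ We have $\ell_t(\eps-t/2)=\sum_{j\ge1}t^{j-1}\eps^{-j}/j$. So the degree $k$ part of $e^{tT/2}e^{B\ell_t(\eps)}\vac$ is
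\[
\sum_{\mu\vdash k}\frac{c_\mu}{k!}\,t^{k-l}\,(B\eps^{-\mu_1})\cdots(B\eps^{-\mu_l})\vac.
\]
Exchanging $\eta$ and $\chi$ preserves $t$ and the average, and sends $B$ to $-B$. The terms with odd $l$ therefore have zero average. By \eqref{euler} and \eqref{wick}, the other terms average to \eqref{MN}. Hence
\[
\sum_k\tilde S_kx^{\tilde d-k}=e^{-T\del_x/2}\sum_k\tilde\Sigma_kx^{\tilde d-k},
\]
and we conclude as in Lemma \ref{lem:Sigma}.

$(ii)$ We have $B\eta=t_W\eta-(\eta,\eta)\chi$ and $B\chi=(\chi,\chi)\eta-t_W\chi$. This gives
\[
\Delta=\tfrac12\big((\chi,B\eta)-(\eta,B\chi)\big)=t_W^2-(\eta,\eta)(\chi,\chi),\qquad B^2\eta=\Delta\eta,\qquad B^2\chi=\Delta\chi.
\]
Thus $B^3=\Delta B$.

$(iii)$ Let $G$ have degree $k$ and put $r=k-\sdim W$. By \eqref{euler} for the space $W$, we have $\langle t_WG\rangle=r\langle G\rangle$ and $\langle t_W^2G\rangle=r(r+1)\langle G\rangle$. The derivative in $\eta$ along $\chi$ kills $B$ and sends $(\eta,\eta)$ to $2t_W$. So \eqref{wick} with $v=\chi$ gives
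\[
\langle(\chi,\chi)(\eta,\eta)G\rangle=2\langle t_WG\rangle=2r\langle G\rangle.
\]
Therefore $\langle\Delta G\rangle=(r-1)r\langle G\rangle$. Since $\Delta G$ is a polynomial in the entries of $B$ of degree $k+2$, we may iterate:
\[
\langle\Delta^jG\rangle=(r-1)\,r\cdots(r+2j-2)\,\langle G\rangle.
\]
As $k-\tilde d=r-1$, formula \eqref{euler} for the space $U$ gives the same value for $\langle t^{2j}G\rangle$.
\end{proof}

\subsection{Oscillator realisation}

For $X\in\Hom(W,V)$ define $X^*\in\Hom(V,W)$ by $(Xw,v)=(w,X^*v)$. Then $(XX'^*)^*=-X'X^*$, so
\[
\E=\Hom(W,V),\qquad\omega(X,X')=\str_V(XX'^*)
\]
is a superspace with a skew form. Let $\UU$ be its Weyl--Clifford algebra, as in Section \ref{sec:osc}. Let $X$ be the generic point and put $Y:=X^*$. The adjoint of $X\mapsto aXb$ with respect to $\omega$ is $X\mapsto a^*Xb^*$. Hence the operators
\[
K(a,b)\colon X\mapsto aXb-a^*Xb^*
\]
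lie in $\spo(\E)$, and they again satisfy \eqref{HK}.

Fix even complex matrices $\Lambda\in\End V$ and $Z\in\End W$ with
\[
\Lambda^*=\Lambda,\qquad Z^*=-Z.
\]
Define the divisors $\Cy$ and $\tilde\D$ from the minimal polynomials of $Z$ and $\Lambda$, as before. Then $\Cy$ is invariant under $u\mapsto-u$. We keep the definitions \eqref{Gamma} and \eqref{Lax}, so that \eqref{classical} still holds. We now also have $\tilde L(\lambda)^*=-\tilde L(\lambda)$.

\begin{Lemma}\label{lem:picyc}
The formulas
\[
\pi[a\phi]=\str_Va\big(X\phi(Z)Y-\phi_\infty\Lambda\big),\qquad
\tilde\pi(b\phi)=-\tfrac12\str_Wb\big(Y\phi(\Lambda)X-\phi_\infty Z\big)
\]
define homomorphisms $\pi\colon\gl(V)^{\Cy,\sigma}\to\UU$ and $\tilde\pi\colon\spo(W)^{\tilde\D}\to\UU$.
\end{Lemma}

\begin{proof}
Letting $a\phi$ act by $X\mapsto aX\phi(Z)$ gives a representation of $\gl(V)^\Cy$ on $\E$. Since $\phi(Z)^*=\phi(-Z)$, the element $[a\phi]$ acts by $K(a,\phi(Z))\in\spo(\E)$. Similarly, letting $b\phi$ act by $X\mapsto-\phi(\Lambda)Xb$ gives a representation of $\spo(W)^{\tilde\D}$. Since $\Lambda^*=\Lambda$ and $b^*=-b$, this operator is $-\frac12K(\phi(\Lambda),b)$. Composing with $H$ gives the quadratic terms.

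The scalar term of $\pi(f)$ is $-\frac12\str(f_\infty\Lambda)$, so it depends only on $f$. Both scalar terms vanish on brackets, as in Lemma \ref{lem:pi}.
\end{proof}

\begin{Theorem}\label{thm:osp}
For all $V$, $W$, $\Lambda$ and $Z$ as above we have
\[
(zP)^{1/2}\star D\star(zP)^{1/2}=z\,\Gamma=Q^{1/2}\star\tilde D\star Q^{1/2}.
\]
Consequently the cyclotomic Gaudin algebra $\Gau(\pi)$ of $\gl(V)$ equals the Gaudin algebra $\Gau(\tilde\pi)$ of $\spo(W)$. This commutative subalgebra of $\UU$ is generated by the coefficients of $\Gamma$.
\end{Theorem}

\begin{proof}
Take first $U=V$ and $C=-K(A,R)$. By Proposition \ref{prop:anomaly}, the maps $X\mapsto AXR$ and $X\mapsto A^*XR^*$ have zero product in either order. So \eqref{powers} and \eqref{cayley} hold for the present $\E$ and $K$. As in \eqref{key}, Lemma \ref{lem:mehler} gives
\[
\exp_\star\pi\big[A\ell_t(u-z)\big]=\theta_P(z,t)\,e^{-\str AL(z)}.
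\]
Since $(1-t^2/4z^2)^{-1/2}\,\theta_P=\theta_{zP}$, Proposition \ref{prop:anomaly} becomes $D=\langle\theta_{zP}\,e^{-\str AL}\rangle_\lambda$. The first equality now follows from \eqref{sandwich}, \eqref{avg} and \eqref{classical}.

Next take $U=W\oplus\CC$. By \eqref{Phi} and Lemma \ref{lem:picyc},
\begin{equation}\label{Dtilde}
\tilde D=\Big\langle\exp_\star\Big(H\big(\tfrac12K(\ell_t(\Lambda-\lambda),B)\big)-\tfrac12\str BZ\Big)\Big\rangle_z.
\end{equation}
Each homogeneous component of the exponential is a polynomial in $t^2$ and the entries of $B$, with coefficients in $\UU\otimes\CC(\lambda)$. Both $t^2$ and $\Delta$ have degree two. By Lemma \ref{lem:B}$(iii)$ we may therefore replace $t^2$ by $\Delta$ in \eqref{Dtilde}.

Let $C=-\frac12K(\tilde R,B)$, that is, $CX=-\tilde RXB$. By Lemma \ref{lem:B}$(ii)$, for $j\ge1$,
\[
C^{2j+1}=-\tfrac12\Delta^jK\big(\tilde R^{2j+1},B\big),\qquad\str_\E C^{2j}=-2\Delta^j\str_V\tilde R^{2j}.
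\]
Summing the series as in \eqref{cayley}, we obtain
\[
2\artanh(C/2)=\tfrac12K\big(\ell_t(\Lambda-\lambda),B\big)\big|_{t^2=\Delta},\qquad
\Ber_\E\big(1-C^2/4\big)^{1/4}=\theta_Q(\lambda,t)\big|_{t^2=\Delta}.
\]
Also $H(C)-\frac12\str BZ=-\frac12\str B\tilde L(\lambda)$. Lemma \ref{lem:mehler}, followed by a second use of Lemma \ref{lem:B}$(iii)$, gives
\begin{equation}\label{Dfinal}
\tilde D=\Big\langle\theta_Q(\lambda,t)\big|_{t^2=\Delta}\;e^{-\frac12\str B\tilde L(\lambda)}\Big\rangle_z=\Big\langle\theta_Q(\lambda,t)\,e^{-\frac12\str B\tilde L(\lambda)}\Big\rangle_z.
\end{equation}
Since $\tilde L^*=-\tilde L$, we have $\frac12\str_WB\tilde L=\str_WA_W\tilde L=\str_UA(\tilde L\oplus0)$. Hence, by \eqref{sandwich}, \eqref{avg} and \eqref{classical},
\[
Q^{1/2}\star\tilde D\star Q^{1/2}=Q\,\Ber_U\big(z-(\tilde L\oplus0)\big)=z\,Q\,\Ber_W(z-\tilde L)=z\,\Gamma.
\]
As in Theorem \ref{thm:gl}, it follows that the coefficients of $D$, $\Gamma$ and $\tilde D$ have the same span.
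\end{proof}

For Lie algebras the Gaudin algebra is usually defined using all Segal--Sugawara vectors. For $\gl_M$ this agrees with Definition \ref{def:gaudin}, by Lemma \ref{lem:Phi}. The next statement makes the comparison on the dual side.

\begin{Proposition}\label{prop:full}
Suppose that $\g=\spo(W)$ is $\spl_{2n}$ or $\so_{2n+1}$, or that it is $\so_{2n}$ and $Z$ is invertible. Then $\Gau(\tilde\pi)$ contains the coefficients of $\tilde\Phi(S)$ for every $S\in\zz(\g)$.
\end{Proposition}

\begin{proof}
We use the Feigin--Frenkel theorem in the following form \cite{FF}, \cite[Chapter 6]{Mo}. If the leading terms of some Segal--Sugawara vectors, for the Poincar\'e--Birkhoff--Witt filtration, are free homogeneous generators of $S(\g\eps^{-1})^\g$, then these vectors and their $T$-derivatives freely generate $\zz(\g)$.

Let $\pm b_1,\dots,\pm b_n$ be the nonzero eigenvalues of a generic element of $\g$. Up to sign, the leading term of $\tilde\Sigma_{2j}$ is the $j$th elementary symmetric function of the $b_i^2$ in the symplectic case, and the $j$th complete one in the orthogonal case. By Lemma \ref{lem:Phi}, this settles $\spl_{2n}$ and $\so_{2n+1}$.

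For $\so_{2n}$ we take as generators $\tilde\Sigma_2,\dots,\tilde\Sigma_{2n-2}$ and the Pfaffian $S'=\Pf(\mathsf F\eps^{-1})\vac$, which is a Segal--Sugawara vector \cite[\S8.1]{Mo}. Give $\g\eps^{-r}$ the weight $r$. The vector $\tilde\Sigma_k$ has weight $k$ and is $O_{2n}$-invariant. The vector $S'$ has weight $n$ and changes sign under a reflection. It follows that, for some $c\in\CC$, the difference $\tilde\Sigma_{2n}-cS'^2$ is a polynomial in the $T^r\tilde\Sigma_{2j}$ with $j<n$. The first $n$ complete symmetric functions are algebraically independent, so comparing leading terms gives $c\ne0$.

Thus the coefficients of the square of $\tilde\Phi(S')=\sum_{k\ge0}s_k\lambda^{-k}$ lie in $\Gau(\tilde\pi)$. The constant term $s_0$ is a nonzero multiple of $\Pf Z$, and so it is a nonzero scalar. For $k\ge1$, the $k$th coefficient of the square is $2s_0s_k+\sum_{0<i<k}s_i\star s_{k-i}$. By induction, every $s_k$ lies in $\Gau(\tilde\pi)$.
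\end{proof}

\begin{Remark}\label{rem:pf}
Some condition on $Z$ is needed for $\so_{2n}$. Take $V=\CC$ and $Z=0$. Then $XY=0$, so $\Gamma$ is scalar and $\Gau(\pi)=\CC$. However, $\tilde\Phi(S')$ is a nonzero multiple of the top degree element of the Clifford algebra.
\end{Remark}

\begin{Remark}
For purely even $V$ and $W$ and diagonal $\Lambda$, Theorem \ref{thm:osp} quantises \cite[Theorem 5.2]{VY}. It also removes the restriction to regular singularities on the symplectic side, discussed in \cite[Remark 5.4]{VY}. Indeed, a Jordan block is self-adjoint for the antidiagonal symmetric form. Over $\CC$ the matrix $\Lambda$ can therefore have any Jordan type, and $\tilde L$ can have poles of any order.
\end{Remark}

\begin{Remark}
The duality transfers spectral results to the cyclotomic model. Let $V=\CC^M$, with $\Lambda$ diagonal in an orthonormal basis and with distinct real eigenvalues. Let $W=\CC^{0|2n}$, $n\ge3$, and let $Z$ have $2n$ distinct real eigenvalues. Under $\pi$, the irreducible module of the Clifford algebra $\UU$ is $(\bigwedge\CC^M)^{\otimes n}$, with each factor twisted by the character $-\frac12\tr$. Under $\tilde\pi$, it is the sum of the $2^M$ tensor products of $M$ half-spin representations of $\so_{2n}$.

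By \cite{FFRy}, the Gaudin algebra of a simple Lie algebra, with distinct real marked points and a real regular semisimple element at infinity, is diagonalisable with simple spectrum on any tensor product of finite-dimensional irreducible modules. By Theorem \ref{thm:osp} and Proposition \ref{prop:full}, the cyclotomic Gaudin algebra of $\gl_M$ is therefore diagonalisable with simple spectrum on each of the $2^M$ summands.
\end{Remark}

\subsection{Example: quantum Neumann model}

Take $V=\CC^M$ and $W=\CC^2$, both purely even and with their standard forms. Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_M)$ and
\[
Z=\begin{pmatrix}0&-1\\0&0\end{pmatrix},\qquad X=\begin{pmatrix}x&p\end{pmatrix},\qquad Y=\begin{pmatrix}-\trp p\\ \trp x\end{pmatrix},
\]
where $x$ and $p$ are columns with $[p_a,x_b]_\star=\delta_{ab}$. Put $J_{ab}=x_ap_b-x_bp_a$. Then
\[
L(z)_{ab}=\lambda_a\delta_{ab}-\frac{J_{ab}}z-\frac{x_ax_b}{z^2}
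\]
is the $M\times M$ Lax matrix of the Neumann model. The $2\times2$ Lax matrix gives $\Gamma=Q(\lambda)\big(z^2+h(\lambda)\big)$, where
\[
h(\lambda)=\sum_a\frac{x_a^2}{\lambda-\lambda_a}+\sum_{a<b}\frac{J_{ab}^2}{(\lambda-\lambda_a)(\lambda-\lambda_b)}.
\]
We have $\theta_Q=1+\frac{t^2}8\sum_a(\lambda-\lambda_a)^{-2}+O(t^4)$, so \eqref{Dfinal} gives
\[
\tilde D=z^3+\hat h(\lambda)\,z,\qquad\hat h(\lambda)=h(\lambda)+\frac34\sum_a\frac1{(\lambda-\lambda_a)^2}.
\]
With $z=-\del_\lambda$, Theorem \ref{thm:osp} becomes the identity of operators
\[
z^{3/2}\,D\,z^{3/2}=-\,Q^{1/2}\Big(\del_\lambda^3+\hat h\,\del_\lambda+\tfrac12\hat h'\Big)Q^{1/2}.
\]
Up to the displayed factors, the cyclotomic operator $D$, of order $M$ in $\del_z$, is thus the Fourier--Laplace transform of the symmetric square of the Sturm--Liouville operator $\del_\lambda^2+\frac14\hat h(\lambda)$ of the $\mathfrak{sl}_2$-Gaudin model.

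\end{document}
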